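\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The landscape product on graphs]{The landscape product on graphs: a necessary and sufficient condition and sharp asymptotics}
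\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ and $u$ be the ground state eigenvalue and the landscape function of a Jacobi operator on a finite subset of a graph. For every infinite connected weighted graph, we determine the best constant in the inequality $\lambda\|u\|_\infty\le C$ up to a universal factor, in terms of the Fisher information of the stopped random walk. Polynomial volume growth is neither necessary nor sufficient for this constant to be finite. Growth of order $z>1$ by itself gives $\lambda\|u\|_\infty\le(\frac{z-1}8+o(1))\log(1/\lambda)$ as $\lambda\to0$, with optimal coefficient. On $\Z^d$ the best constant is $(c_*+o(1))d$, with an explicit $c_*$ strictly larger than the continuum value $1/8$. Finally, we find the almost sure limit of $\lambda\|u\|_\infty$ for random band hopping models in every dimension and for every band width. In dimension one this proves two conjectures of Shou, Wang and Zhang.
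\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Filoche and Mayboroda \cite{FM} proposed to study the low energy states of a positive operator $H$ through its landscape function $u=H^{-1}\one$. A basic prediction of this approach, tested numerically in \cite{ADFJM1}, is that the ground state eigenvalue $\lambda$ is close to a fixed multiple of $1/\|u\|_\infty$. The \emph{landscape product} $\lambda\|u\|_\infty$ is at least $1$ whenever $H^{-1}$ preserves positivity, so the main question is how large it can be.

For the Dirichlet Laplacian, $u$ is the torsion function. On domains in $\R^d$, van den Berg and Carroll \cite{vdBC} bounded the product by $4+3d\log2$. Vogt \cite{Vogt} improved this to $d/8+0.61\sqrt d+1$, where the term $d/8$ is sharp; see also \cite{BMW}. Uniform bounds were extended to certain manifolds in \cite{vdB}, and by Mariano and Wang \cite{MW} to diffusions on doubling spaces with sub-Gaussian heat kernel upper bounds. In the discrete setting, S\'anchez-Mendoza \cite{SM} treated Schr\"odinger operators on $\Z^d$. Shou, Wang and Zhang \cite[Theorem 1]{SWZ} proved a uniform bound for Jacobi operators on general graphs, assuming polynomial volume growth and a matching Gaussian upper bound on the semigroup kernel. They also gave a sub-Gaussian variant. On $\Z^d$ their constant is $O(d\log d)$, and they suggested that the true order is $d$.

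Here we remove both hypotheses and identify the graphs on which the landscape product is bounded. We then find the exact leading term of the bound in two cases: when only volume growth is known, and on $\Z^d$ for large $d$. In the last part we turn to the random hopping models of \cite{SWZ}.

\subsection{Main results on graphs}
Let $\Gamma=(\V,E)$ be a countably infinite connected graph. Its edges carry weights $\mu_{xy}=\mu_{yx}>0$ with $\mu_x:=\sum_y\mu_{xy}<\infty$. The \emph{natural weights} are $\mu_{xy}=1$. Norms and the inner product $(\cdot,\cdot)$ refer to the measure $\mu$. We consider Jacobi operators
\begin{equation}\label{eq:H}
Hf(x)=\frac1{\mu_x}\sum_y\mu_{xy}\big(f(x)-a(x,y)f(y)\big)+V(x)f(x),
\end{equation}
where $a(x,y)=a(y,x)\in[0,1]$ and $V\ge0$. The case $a\equiv1$, $V\equiv0$ is the negative probabilistic Laplacian, which we call $L$. For finite nonempty $A\subset\V$, let $H_A$ be the Dirichlet restriction, $\lambda_A$ its smallest eigenvalue, and $u_A=H_A^{-1}\one_A$. The constants of interest are
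\[
\cC(\Gamma)=\sup_{H,\,A}\lambda_A\|u_A\|_\infty,\qquad
\cC_0(\Gamma)=\sup_{H=L,\ A}\lambda_A\|u_A\|_\infty .
\]

A \emph{density} is a function $\rho\ge0$ with $\|\rho\|_1=1$. Examples are the point mass, the heat kernel and its time average,
\[
\delta_x=\one_x/\mu_x,\qquad q^x_t=e^{-tL}\delta_x,\qquad g^x_t=\frac1t\int_0^tq^x_s\,ds .
\]
The \emph{Fisher information} of a density, which is the rate function of Donsker and Varadhan \cite{DV}, is
\[
\cI(\rho)=\frac12\sum_{x,y}\mu_{xy}\Big(\sqrt{\rho(x)}-\sqrt{\rho(y)}\Big)^2 .
\]
Let $\cS(x,t)$ be the set of densities of the form $\delta_x-LG$ with $G\ge0$ and $\|G\|_1\le t$. This is the analytic description of the laws obtained by stopping the random walk from $x$ at a randomized time of mean at most $t$, with $G$ the occupation density; see \cite{Rost,LW}. We will use only the analytic definition. Put
\[
\Theta(\Gamma)=\sup_{x\in\V,\ t>0}\ \inf_{\rho\in\cS(x,t)}t\,\cI(\rho).
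\]
Finally, let $\cK(\Gamma)$ be the infimum of all $K$ such that, for every $x\in\V$ and $t>0$, some density $\rho$ satisfies
\begin{equation}\label{eq:K}
\rho\le Kg^x_t\qquad\text{and}\qquad\cI(\rho)\le K/t .
\end{equation}
All four constants may be infinite.

\begin{theorem}[landscape product on arbitrary graphs]\label{thm:char}
For every $\Gamma$ as above,
\begin{equation}\label{eq:char}
\tfrac16\Theta(\Gamma)\le\cC_0(\Gamma)\le\cC(\Gamma)\le7\,\Theta(\Gamma)+2
\end{equation}
and
\begin{equation}\label{eq:charK}
\tfrac13\cK(\Gamma)\le\cC(\Gamma)\le7\,\cK(\Gamma)^2+2 .
\end{equation}
In particular, the landscape product is uniformly bounded if and only if \eqref{eq:K} holds with some $K$.
\end{theorem}

The condition that decides the matter is thus a \emph{lower} bound on the heat kernel, and it involves no metric. Also, by \eqref{eq:char}, potentials and hopping terms increase the best constant by at most a universal factor.

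\begin{corollary}[examples]\label{cor:ex}
\leavevmode
\begin{enumerate}[(i)]
\item If $\|q^x_t\|_\infty\le Kq^x_{2t}(x)$ for all $x$ and $t>0$, then $\cC(\Gamma)\le7K\log K+2$.
\item The lamplighter group $\Z_2\wr\Z$, which has exponential growth, has a Cayley graph with $\cC(\Gamma)<\infty$.
\end{enumerate}
\end{corollary}

Part (i) covers the graphs to which the results of \cite{SWZ} are applied there, and also long range models; see Remark~\ref{rem:compare}. The next theorem shows what remains of \cite[Theorem 1]{SWZ} when its kernel hypothesis is simply deleted. We write $B(x,r)$ for balls in the graph metric.

\begin{theorem}[landscape product under volume growth alone]\label{thm:vol}
Let $z>1$, and write $\ell_A=\log(e+1/\lambda_A)$.
\begin{enumerate}[(i)]
\item Suppose $\Gamma$ has natural weights and $\#B(x,r)\le C_Ur^z$ for all $x$ and $r\ge1$. There is $C=C(z,C_U)$ such that, for all $H$ and $A$,
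\[
\lambda_A\|u_A\|_\infty\le\frac{z-1}8\,\ell_A+C\sqrt{\ell_A}.
\]
\item For every $c<(z-1)/8$ there are a graph as in (i) and finite sets $A_n$ such that, for $H=L$, we have $\lambda_{A_n}\to0$ and $\lambda_{A_n}\|u_{A_n}\|_\infty\ge c\,\ell_{A_n}$.
\end{enumerate}
\end{theorem}

\subsection{Main results on lattices and random hopping models}
Let $I_n$ denote the modified Bessel functions, and set
\begin{equation}\label{eq:J}
J(s)=1-e^{-s}\sum_{n\in\Z}\sqrt{I_n(s)I_{n+1}(s)},\qquad c_*=\sup_{s>0}sJ(s).
\end{equation}

\begin{theorem}[landscape product on $\Z^d$]\label{thm:Zd}
We have $0.127<c_*<\infty$ and
\[
\lim_{d\to\infty}\frac{\cC(\Z^d)}d=\lim_{d\to\infty}\frac{\cC_0(\Z^d)}d=c_* .
\]
Moreover, $\cC(\Z^d)\le c_*d+Cd^{3/4}$ for all $d$, with an absolute constant $C$.
\end{theorem}

This confirms the linear growth suggested in \cite{SWZ}. Since $c_*>1/8$, it also shows that Vogt's inequality fails on $\Z^d$ for large $d$.

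For the random model, fix $d,W\ge1$ and put
\[
\cN=\{v\in\Z^d:0<|v|\le W\},\qquad D=\#\cN,\qquad\sigma=\frac1{2d}\sum_{v\in\cN}|v|^2 .
\]
Attach i.i.d.\ variables $a_e\in[0,1]$ to the edges $e=\{x,x+v\}$, $v\in\cN$. Let $H_N$ be the Dirichlet restriction to $\Lambda_N=\{1,\dots,N\}^d$ of
\begin{equation}\label{eq:band}
Hf(x)=\sum_{v\in\cN}\big(f(x)-a_{\{x,x+v\}}f(x+v)\big),
\end{equation}
with ground state eigenvalue $\lambda_N$ and landscape function $u_N$. For $d=1$ this is the band matrix of \cite{SWZ}, with diagonal $2W$. Writing $h(\eps)=-\log\P(a_e\ge1-\eps)$, we assume
\begin{equation}\label{eq:slow}
\P(a_e=1)<1,\qquad h(\eps)<\infty\ \text{ for }\eps>0,\qquad\lim_{\eps\downarrow0}\frac{h(2\eps)}{h(\eps)}=1 .
\end{equation}
This includes the Bernoulli laws on $\{a,1\}$ and the uniform laws on $[a,1]$, for $0\le a<1$. Let $\B\subset\R^d$ be the unit ball, $\omega_d$ its volume, and $\lambda_\B$ its first Dirichlet eigenvalue.

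\begin{theorem}[landscape product for random band hopping models]\label{thm:hop}
Assume \eqref{eq:slow}, and let $R_N\to\infty$ satisfy $\frac D2\omega_dR_N^d\,h(R_N^{-2})\sim d\log N$. Then almost surely
\[
R_N^2\lambda_N\to\sigma\lambda_\B,\qquad\frac{\|u_N\|_\infty}{R_N^2}\to\frac1{2d\sigma},\qquad\lambda_N\|u_N\|_\infty\to\frac{\lambda_\B}{2d}.
\]
For $d=1$ the last limit is $\pi^2/8$ for every $W$. Hence Conjectures 1 and 2 of \cite{SWZ} hold.
\end{theorem}

For $d=W=1$, \cite[Theorem 2]{SWZ} gives this limit for Bernoulli laws and the upper bound for uniform laws. For diagonal disorder, the one-dimensional limit is due to \cite{CWZ,SM}. The constant $\lambda_\B/(2d)$ was conjectured for the Anderson model in \cite{SM}, where the lower bound is proved. That the ground state eigenvalue is governed by the largest almost free ball, through the Faber--Krahn inequality, is classical for random potentials \cite{Sz,BK}.

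\subsection{Outline}
Section~\ref{sec:pre} contains a test function estimate based on the landscape function. Theorem~\ref{thm:char} and Corollary~\ref{cor:ex} are proved in Section~\ref{sec:char}. Sections~\ref{sec:vol}, \ref{sec:Zd} and \ref{sec:hop} prove Theorems~\ref{thm:vol}, \ref{thm:Zd} and \ref{thm:hop}, and can be read independently of one another.

\section{Background and preliminaries}\label{sec:pre}

\subsection{Notation and basic facts}
Let $X_t$ be the continuous time walk with generator $-L$, and $\tau_A$ its exit time from $A$. Functions on $A$ are extended by zero. Constants $c,C$ may change from line to line.

We write $\cE(f)=(f,Lf)$, so that
\[
\cI(\rho)=\cE(\sqrt\rho)=1-\sum_{x,y}\mu_{xy}\sqrt{\rho(x)\rho(y)}.
\]
By Cauchy--Schwarz, $\cI$ is convex, also under countable mixtures. For finitely supported $f$ and $g$,
\begin{equation}\label{eq:form}
(f,Hg)=\frac12\sum_{x,y}\mu_{xy}a(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)+(\kappa f,g),\qquad\kappa:=H\one\ge0 .
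\end{equation}
The operator $H_A$ is positive definite and has a nonnegative ground state. The entries of $e^{-tH_A}$ are nonnegative and at most those of $e^{-tL}$, so $H_A^{-1}$ preserves positivity. When $H=L$ we have $u_A(x)=\E^x\tau_A$. These standard facts are recalled in \cite[Sections 2 and 3.2]{SWZ}, and their proofs are unaffected by weights.

If $f$ and $w$ are bounded and one of them is finitely supported, then
\begin{equation}\label{eq:gsr}
(fw,H(fw))=(f^2w,Hw)+\frac12\sum_{x,y}\mu_{xy}a(x,y)w(x)w(y)\big(f(x)-f(y)\big)^2 .
\end{equation}
Indeed, the difference of the two inner products is $\sum_{x,y}\mu_{xy}a(x,y)w(x)w(y)(f(x)^2-f(x)f(y))$, and one symmetrizes in $x$ and $y$.

\subsection{A test function estimate}
With $w=u_A$, identity \eqref{eq:gsr} is the effective potential identity of \cite{ADFJM2,FMT}. We use it to bound $\lambda_A$ from above. Test functions given by the torsion function times a cutoff appear in \cite{vdBB}.

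\begin{lemma}\label{lem:test}
Let $u=u_A$, and let $M=\|u\|_\infty=u(x_0)$.
\begin{enumerate}[(i)]
\item If $\rho$ is a density and $m=(\rho,u)>0$, then $\lambda_A\le m^{-1}+M^2m^{-2}\cI(\rho)$. In particular, $\lambda_AM\le1+M$.
\item If $\nu\in\cS(x_0,t)$, then $(\nu,M-u)\le t$. The densities $q^{x_0}_t$ and $g^{x_0}_t$ belong to $\cS(x_0,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $w=u$ and $f=\sqrt\rho$ in \eqref{eq:gsr}. Since $fu$ is supported in $A$, where $Hu=1$, we obtain
\begin{equation}\label{eq:test}
\lambda_A(\rho,u^2)\le(\rho,u)+\frac12\sum_{x,y}\mu_{xy}u(x)u(y)\Big(\sqrt{\rho(x)}-\sqrt{\rho(y)}\Big)^2 .
\end{equation}
The right side is at most $m+M^2\cI(\rho)$, and $(\rho,u^2)\ge m^2$. This proves (i); for the special case take $\rho=\delta_{x_0}$.

On $A$ we have $Lu\le Hu=1$, and off $A$ we have $Lu\le0$. So if $\nu=\delta_{x_0}-LG$ as in the definition of $\cS(x_0,t)$, then $(\nu,u)=M-(G,Lu)\ge M-t$. For $q^{x_0}_t$ one can take $G_t=\int_0^tq^{x_0}_s\,ds$, and for $g^{x_0}_t$ one can take $t^{-1}\int_0^tG_s\,ds$.
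\end{proof}

\section{Proofs for the landscape product on arbitrary graphs}\label{sec:char}

\subsection{The upper bounds}
Both upper bounds in Theorem~\ref{thm:char} follow from the next lemma. For \eqref{eq:char} take $\nu=\rho$, and for \eqref{eq:charK} take $\nu=g^x_t$.

\begin{lemma}\label{lem:upper}
Suppose that for all $x$ and $t>0$ there are densities $\rho$ and $\nu\in\cS(x,t)$ with $\rho\le K_1\nu$ and $\cI(\rho)\le K_2/t$. Then $\cC(\Gamma)\le\frac32+\frac{27}4K_1K_2$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:test}, choose $x=x_0$ and $t=M/(3K_1)$. Then
\[
(\rho,M-u)\le K_1(\nu,M-u)\le M/3,
\]
so $m\ge2M/3$. Also $\cI(\rho)\le3K_1K_2/M$. Now apply Lemma~\ref{lem:test}(i).
\end{proof}

\subsection{The lower bounds}
Both lower bounds come from convex duality. Fix $x$ and $t>0$. The walk visits finitely many vertices by time $t$, so there is a finite set $B\ni x$ with $\P^x(\tau_B\le t)\le1/30$.

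\begin{proof}[Proof that $\cK\le3\cC$]
Assume $\cC<\infty$. Let $\mathcal V$ be the set of $V\ge0$ supported in $B$ with $(V,g^x_t)\le1/t$. It is convex, and it is compact because $g^x_t>0$. For $V\in\mathcal V$ we have $\E^x\int_0^tV(X_s)\,ds\le1$. By the Feynman--Kac formula and Jensen's inequality, the landscape function of $L+V$ on $B$ satisfies
\[
u_B(x)\ge t\,\E^x\Big[e^{-\int_0^tV(X_s)ds};\,\tau_B>t\Big]\ge t\Big(\frac1e-\frac1{30}\Big)\ge\frac t3 .
\]
Hence $\min_\rho\{\cI(\rho)+(V,\rho)\}=\lambda_B\le3\cC/t$, where $\rho$ ranges over the densities supported in $B$. The expression in braces is continuous, convex in $\rho$ and affine in $V$. By the minimax theorem there is a single $\rho$ with
\[
\frac{3\cC}t\ge\cI(\rho)+\max_{V\in\mathcal V}(V,\rho)=\cI(\rho)+\frac1t\max_B\frac\rho{g^x_t}.
\]
This gives \eqref{eq:K} with $K=3\cC$.
\end{proof}

\begin{proof}[Proof that $\Theta\le6\cC_0$]
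Assume $\cC_0<\infty$. Let $\mathcal D$ be the set of densities supported in $B$ with $\cI(\rho)\le3\cC_0/t$. Let $\mathcal G$ be the set of $G\ge0$ supported in $B$ with $\|G\|_1\le t$. Both sets are compact and convex. We first show that
\begin{equation}\label{eq:half}
\delta_x-LG\ge\rho/2\quad\text{for some }\rho\in\mathcal D,\ G\in\mathcal G .
\end{equation}
Off $B$ this inequality is automatic. On $B$ we use the separation theorem for a compact convex set and the nonnegative orthant. It then suffices to find, for each $w\ge0$ supported in $B$, a pair $(\rho,G)\in\mathcal D\times\mathcal G$ with
\begin{equation}\label{eq:dual}
w(x)-(G,Lw)\ge(\rho,w)/2 .
\end{equation}

Put $\eta=w(x)+t\max_B(-Lw)_+$. The left side of \eqref{eq:dual} equals $\eta$ for a suitable $G\in\mathcal G$, namely $G=0$ or $G=t\delta_y$. Let $A=\{y\in B:w(y)\le2\eta\}$, which contains $x$. Dynkin's formula gives $\E^xw(X_{t\wedge\tau_A})\le\eta$. On the event $\{\tau_A\le t<\tau_B\}$ we have $w(X_{t\wedge\tau_A})>2\eta$, so this event has probability at most $1/2$. Therefore $\P^x(\tau_A>t)\ge1/3$ and $\E^x\tau_A\ge t/3$. It follows that $L_A$ has $\lambda_A\le3\cC_0/t$. The square $\rho$ of its normalized ground state lies in $\mathcal D$ and satisfies $(\rho,w)\le2\eta$. This proves \eqref{eq:dual}, and hence \eqref{eq:half}.

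We now iterate. Since $(LG,\one)=0$, \eqref{eq:half} provides for every vertex $y$ an identity
\[
\delta_y-LG_y=\tfrac12(\rho_y+\nu_y),
\]
where $\rho_y,\nu_y$ are densities, $\cI(\rho_y)\le3\cC_0/t$, $G_y\ge0$ and $\|G_y\|_1\le t$. Set $\nu^{(0)}=\delta_x$. Let $G^{(k)}$, $\rho^{(k)}$ and $\nu^{(k+1)}$ be the averages of $G_y$, $\rho_y$ and $\nu_y$ with weights $\nu^{(k)}(y)\mu_y$. Then
\[
\nu^{(k)}-LG^{(k)}=\tfrac12\big(\rho^{(k)}+\nu^{(k+1)}\big).
\]
Multiply by $2^{-k}$ and sum. The series converge in $\ell^1$, on which $L$ is bounded, and we obtain
\[
\delta_x-L\sum_{k\ge0}2^{-k}G^{(k)}=\sum_{k\ge0}2^{-k-1}\rho^{(k)}=:\rho .
\]
Thus $\rho\in\cS(x,2t)$, and convexity gives $2t\,\cI(\rho)\le6\cC_0$.
\end{proof}

Since $\cC_0\le\cC$ by definition, Theorem~\ref{thm:char} is proved.

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
In both parts we apply Lemma~\ref{lem:upper} with $\nu=q^x_t$.

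(i) By the spectral theorem, $\phi(s)=q^x_s(x)$ is log-convex. The density $\rho=(q^x_t)^2/\phi(2t)$ satisfies $\rho\le Kq^x_t$ and
\[
\cI(\rho)=-\frac{\phi'(2t)}{\phi(2t)}\le\frac1t\log\frac{\phi(t)}{\phi(2t)}\le\frac{\log K}t .
\]

(ii) The vertices are the pairs $(\xi,n)$, where $n\in\Z$ and $\xi$ is a finitely supported $\{0,1\}$-valued function on the edges of $\Z$. The four neighbors of $(\xi,n)$ are the pairs $(\xi',n\pm1)$ with $\xi'=\xi$ off the edge $\{n,n\pm1\}$. This is a Cayley graph of $\Z_2\wr\Z$, so we may take $x=(0,0)$. For $t$ at most a fixed large $t_0$, the density $\rho=\delta_x\le e^{t_0}q^x_t$ suffices. Let $t>t_0$ and $R=\lceil\sqrt t\rceil$.

The second coordinate $Y$ of the walk is a simple random walk on $\Z$. Given its path, the lamps on the edges already crossed are independent fair bits. Let $F$ be the event that $Y$ visits both $2R$ and $-2R$ before time $t/2$, and that $|Y_{t/2}|\le R$. By Donsker's theorem, $\P(F)\ge c$. If $|m|,|n|\le R$, then a walk from $m$ stays in $[-2R,2R]$ for time $t/2$ and ends at $n$ with probability at least $c/R$. This follows from the reflection principle and the local limit theorem.

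Let $\xi^{\rm out}$ be the restriction of $\xi$ to the edges outside $[-2R,2R]$, and let $\pi$ be its law at time $t/2$ given $F$. The preceding facts give
\[
\P^x\big(X_t=(\xi,n)\big)\ge cR^{-1}2^{-4R}\pi(\xi^{\rm out}),\qquad|n|\le R .
\]
Hence the density $\rho$ proportional to $\pi(\xi^{\rm out})(R-|n|)_+^2$ satisfies $\rho\le Cq^x_t$. No edge meeting the support of $\rho$ changes $\xi^{\rm out}$. So $\cI(\rho)$ is the Rayleigh quotient of $(R-|n|)_+$ on $\Z$, which is at most $C/t$.
\end{proof}

\begin{remark}\label{rem:compare}
The condition in Corollary~\ref{cor:ex}(i) always holds for $t\le1$, with $K=e^2$. For $t\ge1$, suppose $\Gamma$ has volume growth of order $z$ and the heat kernel satisfies the upper bounds of \cite{SWZ} with walk exponent $\beta\ge2$. Then $\|q^x_t\|_\infty\le Ct^{-z/\beta}$, and half the mass of $q^x_t$ lies in $B(x,Ct^{1/\beta})$. Cauchy--Schwarz gives $q^x_{2t}(x)=\|q^x_t\|_2^2\ge ct^{-z/\beta}$, so the condition holds. It also holds for the long range weights $\mu_{xy}=|x-y|^{-d-\alpha}$ on $\Z^d$ with $0<\alpha<2$, where the Fourier transform gives $\|q^x_t\|_\infty=q^x_t(x)\asymp t^{-d/\alpha}$.

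If the Gaussian bound is assumed only for $e^{-tH_A}$, as in \cite[Theorem 1]{SWZ}, then Lemma~\ref{lem:test}(i) still yields that theorem. We may assume $M\ge1$. Since $e^{-tH_A}u(x_0)\ge M-t$, the kernel bound at $t=M/2$ shows that $u$ has sum at least $cM^{1+z/2}$ over $B(x_0,C\sqrt M)$. The normalized square of a Lipschitz cutoff between this ball and its double then has $m\ge cM$ and $\cI\le C/M$.
\end{remark}

\section{Proofs for graphs of polynomial growth}\label{sec:vol}

\subsection{The upper bound}
We prove Theorem~\ref{thm:vol}(i). Constants depend only on $z$ and $C_U$; note that all degrees are at most $C_U$. Keep the notation $u,M,x_0$ of Lemma~\ref{lem:test}. Let $\lambda_0$ be a small constant, $\lambda=\min(\lambda_A,\lambda_0)$ and $\ell=\log(1/\lambda)$. It suffices to show that
\begin{equation}\label{eq:volgoal}
\lambda M\le\tfrac{z-1}8\,\ell+C\sqrt\ell .
\end{equation}
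Indeed, if $\lambda_A>\lambda_0$ this gives $M\le C$, and $\lambda_AM\le1+M$.

Let $k_t=e^{-tH_A}\delta_{x_0}$ and $S(t)=\|k_t\|_1\le1$. For every $T>0$,
\begin{equation}\label{eq:renew}
M=\int_0^TS(t)\,dt+(k_T,u)\le\int_0^TS(t)\,dt+S(T)M .
\end{equation}
We take
\[
T=z\ell/\lambda,\qquad R=\ell^2/\sqrt\lambda,\qquad\theta=\ell^{-1/2},\qquad p=1/(1-\theta),
\]
and combine three estimates.

First, summing the increments of $f^2$ along an infinite self-avoiding path gives $\|f\|_\infty^2\le2\cE(f)^{1/2}\|f\|_2$ for $f\in\ell^2$. Since $\cE(e^{-tL}f)\le\|f\|_2^2/(2et)$, we get $\|e^{-tL}\|_{2\to\infty}^2\le t^{-1/2}$. Hence $k_t\le q_t^{x_0}\le(2/t)^{1/2}$, and by interpolation $\|k_{1/\lambda}\|_p\le(2\lambda)^{\theta/2}$.

Second, we use the Stroock--Varopoulos inequality (see \cite{CKS}),
\[
(r-s)(r^{p-1}-s^{p-1})\ge4\theta(1-\theta)(r^{p/2}-s^{p/2})^2,\qquad r,s\ge0 .
\]
Together with \eqref{eq:form} and $4\theta(1-\theta)\le1$, it gives
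\[
-\frac1p\frac d{dt}\|k_t\|_p^p=(k_t^{p-1},Hk_t)\ge4\theta(1-\theta)(k_t^{p/2},Hk_t^{p/2})\ge4\theta(1-\theta)\lambda\|k_t\|_p^p .
\]

Third, the Carne--Varopoulos bound \cite{Carne} states that the $n$-step transition probability from $x$ to $y$ is at most $2(\mu_y/\mu_x)^{1/2}e^{-d(x,y)^2/(2n)}$. The walk makes more than $2T$ jumps by time $T$ with probability at most $e^{-T/3}$. As $R^2/(4T)=\ell^3/(4z)$, for $t\le T$ and $\lambda_0$ small we obtain
\[
\P^{x_0}\big(X_t\notin B(x_0,R)\big)\le e^{-T/3}+CT^ze^{-R^2/(4T)}\le\lambda .
\]

We have $\mu(B(x_0,R))(2\lambda)^{1/2}\le e^Q$ with $Q=\frac{z-1}2\ell+2z\log\ell+C$. H\"older's inequality on this ball and the three estimates yield
\[
S(t)\le\exp\big(\theta\,[\,Q-4(1-\theta)(\lambda t-1)\,]\big)+\lambda,\qquad1/\lambda\le t\le T .
\]
In particular $S(T)\le1/\ell$. Using $S\le1$ until the exponent vanishes, and the last bound afterwards, we find
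\[
\lambda\int_0^TS(t)\,dt\le1+\frac Q{4(1-\theta)}+\frac1{4\theta(1-\theta)}+\lambda^2T\le\frac{z-1}8\,\ell+C\sqrt\ell .
\]
Now \eqref{eq:volgoal} follows from \eqref{eq:renew}.\qed

\subsection{Sharpness}
We prove Theorem~\ref{thm:vol}(ii). The graph looks one-dimensional up to a scale $k$ and grows exponentially on that scale. A similar mechanism underlies the fast walks of Barlow and Perkins \cite{BP}. Fix a large integer $m$; constants may depend on $m$ and $z$. Let $k=k_n=\lceil2^{n/(z-1)}\rceil$.

Start with a rooted tree with $n$ generations of edges, in which the root has one child and every other non-leaf vertex has two. Replace each edge by a chain of $k$ links, numbered $0,\dots,k-1$ away from the root. Link number $l$ consists of $\lceil m2^{l/k}\rceil$ parallel paths of length two. Call the resulting graph $\Gamma_n$. It has degrees at most $4m$ and at most $C2^nk_n$ vertices. Its balls of radius $1\le r\le k_n$ have at most $Cr$ vertices.

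Form $\Gamma$ by joining one leaf of each $\Gamma_n$ by an edge to the point $3(k_1+\dots+k_n)$ of a half-line. A ball of radius $r\ge1$ in $\Gamma$ meets at most one $\Gamma_n$ with $k_n>r$. Its cardinality is therefore at most
\[
Cr+C\sum_{n:\,k_n\le r}2^nk_n\le Cr^z .
\]

Let $A_n$ be $\Gamma_n$ with the leaves of the original tree removed. It consists of the levels $0,\dots,N-1$, where $N=2kn$ and level means distance from the root. The automorphisms of $\Gamma_n$ fixing the root are transitive on each level. So $u_{A_n}$ and the positive ground state depend only on the level. Let $c_j$ be the number of edges between levels $j$ and $j+1$, with $c_{-1}=0$. With $b=2^{1/(2k)}$ we have
\[
mb^{j-1}\le c_j\le(m+1)b^j,\qquad0\le j<N .
\]
Put $\beta=b(1+1/m)$. Summing the equation $Lu_{A_n}=1$ against $\mu$ over the levels up to $j$ determines the increments of $u_{A_n}$, and gives
\[
u_{A_n}(\text{root})=\sum_{j<N}\frac1{c_j}\sum_{i\le j}(c_{i-1}+c_i)\ge\frac2{\beta(b-1)}\sum_{j<N}(1-b^{-j})=(1-o(1))\frac{2N}{\beta\log b}.
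\]
If $f_N=0$, the triangle inequality gives $\sum_{j<N}b^j(f_j-f_{j+1})^2\ge(1-b^{-1/2})^2\sum_{j<N}b^jf_j^2$. Hence
\[
\lambda_{A_n}=\min_f\frac{\sum_{j<N}c_j(f_j-f_{j+1})^2}{\sum_{j<N}(c_{j-1}+c_j)f_j^2}\ge\frac{(1-b^{-1/2})^2}{2\beta}=(1-o(1))\frac{(\log b)^2}{8\beta}.
\]
The test function $f_j=(k-j)_+$ shows that $\lambda_{A_n}\le Ck^{-2}$. Thus $\lambda_{A_n}\asymp k^{-2}$ and $\ell_{A_n}\sim2n\log2/(z-1)$. Since $N\log b=n\log2$, we conclude that
\[
\liminf_{n\to\infty}\frac{\lambda_{A_n}\|u_{A_n}\|_\infty}{\ell_{A_n}}\ge\frac{z-1}{8(1+1/m)^2}.
\]
This exceeds $c$ when $m$ is large, and we discard finitely many $n$.\qed

\section{Proofs for the lattice in high dimension}\label{sec:Zd}

In this section we prove Theorem~\ref{thm:Zd}. Let $Y_s$ be the rate one simple random walk on $\Z$ started at $0$. Its law is $p_s(n)=e^{-s}I_n(s)$, and $J(s)$ is the Fisher information of this law. The walk on $\Z^d$ started at $0$ is $X_{sd}=(Y^1_s,\dots,Y^d_s)$, with independent copies $Y^i$ of $Y$.

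\subsection{One-dimensional estimates}
For $s>0$ put
\[
w_s(n)=\frac s4\sum_\pm\Big(1-\sqrt{p_s(n\pm1)/p_s(n)}\Big)^2 .
\]

\begin{lemma}\label{lem:1d}
We have $\E w_s(Y_s)=sJ(s)$ and $\sup_{s>0}\E w_s(Y_s)^2<\infty$. The function $J$ is nonincreasing on $[0,\infty)$, and $0.127<c_*<\infty$.
\end{lemma}

\begin{proof}
The identity follows by expanding the squares. For $n\ge1$ we have $I_{n-1}(s)-I_{n+1}(s)=\frac{2n}sI_n(s)$, and $I_n(s)$ decreases in $|n|$. So for all $n\in\Z$ the ratios $p_s(n\pm1)/p_s(n)$ lie between $(1+y)^{-1}$ and $1+y$, where $y=2(|n|+1)/s$. Since $(\sqrt{1+y}-1)^2\le\min(y,y^2/4)$,
\[
w_s(n)\le\min\big\{|n|+1,\ (|n|+1)^2/s\big\}.
\]
Use the first bound for $s\le1$ and the second for $s\ge1$, together with $\E Y_s^4=s+3s^2$. This bounds the second moment, and hence $c_*$. The law $p_{s+r}$ is a mixture of translates of $p_s$, so $J(s+r)\le J(s)$ by convexity.

From the power series, $I_0(1),\dots,I_4(1)$ are at most
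\[
1.26607,\quad0.56516,\quad0.13575,\quad0.02217,\quad0.00274,
\]
and $I_{n+1}(1)\le I_n(1)/10$ for $n\ge4$. Therefore
\[
\sum_{n\ge0}\sqrt{I_n(1)I_{n+1}(1)}\le0.84590+0.27699+0.05486+0.00780+0.00097=1.18652 .
\]
It follows that $c_*\ge J(1)\ge1-2.37304/e>0.127$.
\end{proof}

\subsection{The upper bound}
Translate so that $x_0=0$. Let $0<\eps<1$, $t=(1-\eps)M$ and $s=t/d$. Apply \eqref{eq:test} with $\rho=q^0_t$, and use $u(x)u(y)\le\frac12(u(x)^2+u(y)^2)$. Because $\rho$ is a product, the result is
\[
\lambda_A\,\E U^2\le\E U+\frac1t\,\E[U^2Z],\qquad U=u(X_t),\quad Z=\sum_{i=1}^dw_s(Y^i_s).
\]
By Lemma~\ref{lem:test}(ii), $(\E U^2)^{1/2}\ge\E U\ge\eps M$. By Lemma~\ref{lem:1d}, $\E Z\le c_*d$ and $\operatorname{Var}Z\le Cd$. Hence $\E U\le\E U^2/(\eps M)$, and Cauchy--Schwarz gives
\[
\E[U^2Z]\le c_*d\,\E U^2+C\sqrt d\,M(\E U^2)^{1/2}\le\big(c_*d+C\sqrt d/\eps\big)\E U^2 .
\]
Therefore
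\[
\lambda_AM\le\frac1\eps+\frac{c_*d+C\sqrt d/\eps}{1-\eps}.
\]
The choice $\eps=\frac12d^{-1/4}$ gives $\cC(\Z^d)\le c_*d+Cd^{3/4}$.

\subsection{The lower bound}
Fix $s,\delta>0$ and let $H=L$. Constants may now depend on $s$ and $\delta$, but not on $d$. We construct a set which holds the walk for time $sd$ and has ground state eigenvalue at least about $J(s)$.

For $r\in[0,s]$ and $\eta>0$, let $\psi=\max(\sqrt{p_r},\eta)$ and
\[
\Phi(n)=1-\frac{\psi(n+1)+\psi(n-1)}{2\psi(n)} .
\]
The function $\Phi$ is bounded. We have $p_r(n)\psi(n\pm1)/\psi(n)\le p_r(n)+\sqrt{p_r(n)p_r(n\pm1)}$. So dominated convergence gives $\E\Phi(Y_r)\to J(r)\ge J(s)$ as $\eta\to0$. For fixed $\Phi$, the map $r'\mapsto\E\Phi(Y_{r'})$ is continuous. By compactness there are finitely many such pairs $(\psi_j,\Phi_j)$ with
\begin{equation}\label{eq:cover}
\max_j\E\Phi_j(Y_r)>J(s)-\delta\qquad\text{for all }r\in[0,s].
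\end{equation}
On $\Z^d$ define
\[
F_j(y)=\frac1d\sum_{i=1}^d\Phi_j(y_i),\qquad\Omega=\Big\{y:\max_jF_j(y)>J(s)-2\delta\Big\}.
\]
Each $F_j$ changes by at most $C/d$ along an edge.

\emph{The eigenvalue.} The positive function $\Psi_j(y)=\prod_i\psi_j(y_i)$ solves $L\Psi_j=F_j\Psi_j$. By \eqref{eq:gsr} with $w=\Psi_j$, we have $\cE(f)\ge(F_jf,f)$ for all finitely supported $f$. Take a Lipschitz function $\zeta:\R\to[0,1]$ which vanishes below $J(s)-3\delta$ and equals $1$ above $J(s)-2\delta$. Put
\[
\chi_j=\zeta(F_j)\Big/\max\Big\{1,\sum_i\zeta(F_i)^2\Big\}^{1/2}.
\]
Then $\sum_j\chi_j^2=1$ on $\Omega$, and $\chi_j$ changes by at most $C/d$ along an edge. For $f$ finitely supported in $\Omega$, the usual localization identity gives
\begin{align*}
(J(s)-3\delta)\|f\|_2^2\le\sum_j\cE(\chi_jf)&=\cE(f)+\frac12\sum_{x,y}\mu_{xy}f(x)f(y)\sum_j\big(\chi_j(x)-\chi_j(y)\big)^2\\
&\le\cE(f)+Cd^{-2}\|f\|_2^2 .
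\end{align*}
So $\lambda_A\ge J(s)-3\delta-Cd^{-2}$ for every finite $A\subset\Omega$.

\emph{The exit time.} For fixed $r$, the law of large numbers gives $F_j(X_{rd})\to\E\Phi_j(Y_r)$ in probability as $d\to\infty$. Apply this on a finite grid in $[0,s]$ of mesh $\gamma$. With probability tending to one, the walk makes at most $2\gamma d$ jumps between consecutive grid times, so that each $F_j$ moves by at most $2C\gamma$. Choosing $2C\gamma<\delta/2$ and using \eqref{eq:cover}, we find $\P^0(\tau_\Omega>sd)\to1$. By monotone convergence there are finite sets $A\subset\Omega$ with $u_A(0)\ge(1-o(1))sd$.

Together these estimates give $\liminf_d\cC_0(\Z^d)/d\ge s(J(s)-3\delta)$. Let $\delta\to0$ and take the supremum over $s$. This completes the proof of Theorem~\ref{thm:Zd}.\qed

\section{Proofs for the random band hopping model}\label{sec:hop}

In this section we prove Theorem~\ref{thm:hop}. Write $b_e=1-a_e$, and let $H^0$ be the operator \eqref{eq:band} on $\Z^d$ with $a\equiv1$. By the symmetries of $\cN$ and Taylor's formula,
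\begin{equation}\label{eq:taylor}
R^2H^0[\phi(\cdot/R)]=-\sigma(\Delta\phi)(\cdot/R)+O(1/R),\qquad\phi\in C_c^\infty(\R^d).
\end{equation}

The function $h$ is monotone, so by \eqref{eq:slow} it is slowly varying at $0$. It is also bounded below near $0$ by a positive constant. Thus $R^dh(R^{-2})$ is regularly varying of index $d$. Consequently $R_N$ exists, is unique up to asymptotic equivalence, and satisfies $R_N=O((\log N)^{1/d})$. We may therefore take $R=R_N$ to be constant on each block $2^{k-1}<N\le2^k$. For every fixed $K>0$,
\begin{equation}\label{eq:R}
\tfrac D2\,\omega_dR^d\,h(KR^{-2})\sim d\log N .
\end{equation}
An edge is \emph{in} a set if both its endpoints are. If $Q\subset\R^d$ is a ball or a finite union of cubes and $x\in\Z^d$, then $x+RQ$ contains $(1+o(1))\frac D2|Q|R^d$ edges.

\subsection{The size of almost free regions}

\begin{lemma}\label{lem:prob}
For each $\gamma>0$ there is $\eta(\gamma)>0$ such that the following hold almost surely, for all positive rational $r<1$, $\eps$, $\gamma$ and $K$.
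\begin{enumerate}[(i)]
\item For all large $N$ there is $x\in\Z^d$ such that $(x+rR\B)\cap\Z^d\subset\Lambda_N$ and every edge in $x+rR\B$ has $b_e\le\eps R^{-2}$.
\item Let $Q$ be a finite union of dyadic cubes with $|Q|\ge(1+\gamma)\omega_d$. For all large $N$ and all $x\in\Lambda_N$, more than a fraction $\eta(\gamma)$ of the edges in $x+RQ$ have $b_e>KR^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many choices of the parameters and of $Q$, so we may fix them.

(i) By \eqref{eq:R}, a given ball has the required property with probability $N^{-dr^d+o(1)}$. There are $N^{d-o(1)}$ disjoint such balls in $\Lambda_N$. The probability that all of them fail is at most $\exp(-N^{d(1-r^d)-o(1)})$, which is summable.

(ii) Let $n$ be the number of edges in $x+RQ$, and write $h=h(KR^{-2})$. The assertion fails at a given $x$ with probability at most
\[
\binom n{\lfloor\eta n\rfloor}e^{-(1-\eta)nh}\le\exp\big(n\,[\,\eta\log(e/\eta)-(1-\eta)h\,]\big).
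\]
Since $h$ is bounded below, we can choose $\eta$, depending only on $\gamma$ and the law of $a_e$, so that the bracket is at most $-h(1+\gamma/2)/(1+\gamma)$ for large $N$. By \eqref{eq:R} the probability is then at most $N^{-d(1+\gamma/2)+o(1)}$. For $N=2^k$, the union bound over $x\in\Lambda_N$ is summable in $k$, and Borel--Cantelli applies. This covers all large $N$, because $R$ is constant on dyadic blocks.
\end{proof}

From now on we fix a realization for which the lemma holds.

\subsection{Bounds from an almost free ball}
Take the ball given by Lemma~\ref{lem:prob}(i). On functions supported in it, the quadratic forms of $H$ and $H^0$ differ by at most $D\eps R^{-2}$ times the squared norm. Testing with $\phi((\cdot-x)/R)$ for $\phi\in C_c^\infty(r\B)$ gives $\limsup R^2\lambda_N\le\sigma\lambda_\B r^{-2}+D\eps$.

Next let $f(y)=(r^2R^2-|y-x|^2)_+/(2d\sigma)$. Where $f=0$ we have $Hf\le0$. Where $f>0$ we have $H^0f\le1$, and so
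\[
Hf\le1+D\eps R^{-2}\|f\|_\infty\le1+\eps,
\]
because $2d\sigma\ge D$. Since $H_N^{-1}$ preserves positivity, $u_N\ge f/(1+\eps)$. Letting $r\to1$ and $\eps\to0$, we obtain
\begin{equation}\label{eq:easy}
\limsup_{N\to\infty}R^2\lambda_N\le\sigma\lambda_\B,\qquad\limsup_{N\to\infty}\frac{R^2}{\|u_N\|_\infty}\le2d\sigma .
\end{equation}

\subsection{A compactness lemma}
For the opposite bounds we rescale the ground state and the landscape function around their maxima. One lemma handles both.

\begin{lemma}\label{lem:compact}
Along a subsequence, let $w_N:\Z^d\to[0,1]$ be supported in $\Lambda_N$, with $w_N(x_N)=1$ and
\[
R^2H_Nw_N=\alpha_N+\beta_Nw_N\quad\text{on }\Lambda_N .
\]
Suppose that $\alpha_N,\beta_N\ge0$ converge to finite limits $\alpha,\beta$. Then there is a nonnegative $w\in H^1(\R^d)$ with
\[
\|w\|_\infty=1,\qquad|\{w>0\}|\le\omega_d,\qquad-\sigma\Delta w\le\alpha+\beta w\ \text{ weakly on }\R^d .
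\]
\end{lemma}

\begin{proof}
\emph{Step 1: a limit exists.} Since $H^0w_N\le Hw_N$ on $\Lambda_N$ and $H^0w_N\le0$ elsewhere,
\begin{equation}\label{eq:sub}
R^2H^0w_N\le\alpha_N+\beta_Nw_N\le C\quad\text{on }\Z^d .
\end{equation}
At every $y\in\Z^d$ we have the identity
\[
\sum_{y'\in y+\cN}\Big[\big(w_N(y')-w_N(y)\big)^2+2b_{\{y,y'\}}w_N(y)w_N(y')\Big]=2w_N(y)Hw_N(y)-H^0(w_N^2)(y).
\]
The first term on the right is at most $CR^{-2}$. Let $Q$ be bounded, and choose $\chi\in C_c^\infty(\R^d)$ with $\chi\ge\one_Q$. Multiply the identity by $\chi((y-x_N)/R)$, sum over $y$, and move $H^0$ onto the cutoff. By \eqref{eq:taylor},
\begin{equation}\label{eq:energy}
\sum_{e=\{y,y'\}\text{ in }x_N+RQ}\Big[\big(w_N(y')-w_N(y)\big)^2+b_ew_N(y)w_N(y')\Big]\le C_QR^{d-2}.
\end{equation}
Put $\tilde w_N(\xi)=w_N(x_N+\lfloor R\xi\rfloor)$. By \eqref{eq:energy}, the corresponding multilinear interpolations are bounded in $H^1_{\rm loc}$ and differ from $\tilde w_N$ by $O(1/R)$ in $L^2_{\rm loc}$. By Rellich's theorem, along a further subsequence $\tilde w_N\to w$ in $L^2_{\rm loc}$, where $w\in H^1_{\rm loc}$ and $0\le w\le1$. The differential inequality follows from \eqref{eq:sub} and \eqref{eq:taylor}.

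\emph{Step 2: the maximum survives.} For $s>0$, integrating \eqref{eq:sub} along the free semigroup gives
\[
1=w_N(x_N)\le\big(e^{-sR^2H^0}w_N\big)(x_N)+Cs .
\]
The kernel of $e^{-sR^2H^0}$ is a probability distribution. It is bounded by $C_sR^{-d}$ and has second moment $O(sR^2)$. Also, $(\tilde w_N-\|w\|_\infty)_+$ is bounded and tends to $0$ in $L^1_{\rm loc}$. Hence $1\le\|w\|_\infty+Cs$, and letting $s\to0$ gives $\|w\|_\infty=1$.

\emph{Step 3: the support is small.} Suppose $|\{w>0\}|>\omega_d$. Then there are rational $\delta,\gamma>0$ and a bounded measurable set $F\subset\{w>2\delta\}$ with $|F|>(1+\gamma)\omega_d$. Let $\eta=\eta(\gamma)$. Approximating $F$ in measure, choose a finite union $Q$ of dyadic cubes with
\[
|Q|\ge(1+\gamma)\omega_d,\qquad|Q\setminus F|\le\eta|Q|/4 .
\]
By the convergence of $\tilde w_N$, at most a fraction $\eta/4+o(1)$ of the sites in $x_N+RQ$ have $w_N\le\delta$. So at most a fraction $\eta/2+o(1)$ of the edges in this set touch such a site. By \eqref{eq:energy}, at most $C_QR^d/(K\delta^2)$ of the remaining edges have $b_e>KR^{-2}$. For large $K$ this is less than a fraction $\eta/4$ of all the edges. As $x_N\in\Lambda_N$, this contradicts Lemma~\ref{lem:prob}(ii).

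Finally, $w\in L^1\cap L^\infty$ by Step 3. Testing the differential inequality with $\chi^2w$, for a cutoff $0\le\chi\le1$, gives $\int\chi^2|\nabla w|^2\le C\int(w+|\nabla\chi|^2w^2)$. Hence $w\in H^1(\R^d)$.
\end{proof}

\subsection{The ground state eigenvalue}
By \eqref{eq:easy}, $\beta=\liminf R^2\lambda_N$ is finite. Along a subsequence attaining it, apply Lemma~\ref{lem:compact} to a nonnegative ground state with maximum $1$, taking $\alpha_N=0$ and $\beta_N=R^2\lambda_N$. Testing the resulting inequality with $w$ gives $\sigma\int|\nabla w|^2\le\beta\int w^2$. The Faber--Krahn inequality states that $\int|\nabla w|^2\ge\lambda_\B\int w^2$ whenever $w\in H^1(\R^d)$ and $|\{w\ne0\}|\le\omega_d$. Since $w\not\equiv0$, we get $\beta\ge\sigma\lambda_\B$. With \eqref{eq:easy}, this proves $R^2\lambda_N\to\sigma\lambda_\B$.

\subsection{The landscape function}
By \eqref{eq:easy}, $\alpha=\liminf R^2/\|u_N\|_\infty$ is finite. Along a subsequence attaining it, apply Lemma~\ref{lem:compact} to $w_N=u_N/\|u_N\|_\infty$, taking $\alpha_N=R^2/\|u_N\|_\infty$ and $\beta_N=0$. We conclude with Talenti's level set argument \cite{Talenti}.

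Let $m(s)=|\{w>s\}|$, which is positive for $0<s<1$. Testing $-\sigma\Delta w\le\alpha$ with $\min\{(w-s)_+,\eps\}/\eps$ and letting $\eps\to0$ gives, for almost every $s$,
\[
-\frac d{ds}\int_{\{w>s\}}|\nabla w|^2\le\frac\alpha\sigma\,m(s).
\]
The isoperimetric inequality, the coarea formula and Cauchy--Schwarz then give
\[
d^2\omega_d^{2/d}m(s)^{2-2/d}\le\Big(-\frac d{ds}\int_{\{w>s\}}|\nabla w|\Big)^2\le-\frac\alpha\sigma\,m(s)m'(s).
\]
Divide by the left side and integrate over $0<s<1$. Since $m$ is nonincreasing and $m(0)\le\omega_d$,
\[
1\le\frac\alpha{2d\sigma}\Big(\frac{m(0)}{\omega_d}\Big)^{2/d}\le\frac\alpha{2d\sigma}.
\]
With \eqref{eq:easy}, this proves $\|u_N\|_\infty/R^2\to1/(2d\sigma)$. Multiplying the two limits gives $\lambda_N\|u_N\|_\infty\to\lambda_\B/(2d)$. For $d=1$ we have $\lambda_\B=\pi^2/4$, and the proof of Theorem~\ref{thm:hop} is complete.\qed

\end{document}
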